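\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,natbib}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{BNB autoregressions without moment conditions: the exact stationarity region and likelihood inference across its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines the stationarity region of beta negative binomial (BNB) autoregressions and develops likelihood theory inside it, on its boundary and outside it. The known condition $c_1+c_2<1$ on the Lipschitz constants of the updating function is replaced by $\E\log(c_2+c_1Z)<0$, where $Z$ is an explicit random variable with unit mean. The new condition is optimal, and so is the accompanying condition for moments of any order. The Maximum Likelihood estimator is shown to be consistent in this region, and asymptotically normal under a scale-free condition that allows an infinite mean. For the linear specification, its limit distribution is derived for all positive values of the coefficients. Every parameter other than the intercept is estimated at rate $\sqrt T$ with a normal limit, whether or not the process is stationary. The intercept is estimated at rate $\sqrt T$ inside the region and at the optimal rate $T^{1/4}$, with a mixed normal limit, on the boundary. Outside the region it cannot be estimated consistently.
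\end{abstract}

\section{Introduction}

Time series of counts often contain a few observations that dwarf the rest. The beta negative binomial (BNB) autoregression of \citet{G} accommodates them through a conditional distribution with a power-law tail, whose mean is a function of the last observation and the last mean. Let $c_1$ and $c_2$ be the Lipschitz constants of this function in its two arguments. Gorgi proves stationarity when $c_1+c_2<1$, and asymptotic normality of the Maximum Likelihood (ML) estimator when the variance is also finite. The inequality $c_1+c_2<1$ is the usual condition for count autoregressions \citep{N11,DL,AF}, and it implies a finite mean. The available theory therefore stops short of the heaviest tails that the model can produce.

Much more is known for the GARCH(1,1) model. Its stationarity region is given by a logarithmic moment \citep{Nelson}, and quasi-likelihood inference needs no variance \citep{BHK}. Inference extends to explosive processes \citep{JR,FZ12,FZ13}. The last two papers also treat the boundary of the region, under additional assumptions and leaving the intercept aside. These results use the fact that an observation is a scale factor times an iid innovation, which is false for counts. For counts, \citet{DDM}, \citet{DN} and \citet{DNT} give sufficient conditions for stationarity in terms of drift functions. \citet{LZ} obtain a necessary and sufficient condition for softplus models whose conditional variance is proportional to the mean. There the boundary is a unit root, and inference is developed for stationary processes with finite mean. The BNB distribution is not of that type, since its relative fluctuations do not vanish as the mean grows.

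In this article, we first replace Gorgi's conditions for stationarity and for finite moments by optimal ones. We then extend his consistency and normality theorems to the enlarged region. An example shows that, for a general updating function, his variance assumption must be replaced rather than simply deleted. For the linear model no such assumption is needed, and we derive the limit distribution of the ML estimator in the stationary, critical and explosive regimes. In the critical regime the process spends time of order $\sqrt T$ at low levels. This is enough to estimate the intercept at rate $T^{1/4}$, and it makes the usual standard errors valid. To our knowledge, this boundary result has no counterpart in the GARCH literature either.

Several ideas come from earlier work. Conditionally on an auxiliary sequence, the linear model behaves like a branching process with immigration in a random environment, for which logarithmic criteria are classical \citep{KKS,BK}. The existence proof is a moment contraction argument as in \citet{WS}. When the updating function is bounded away from zero, existence and uniqueness could also be deduced from \citet{DNT} after checking a fractional drift condition. The limit experiment in the nonstationary regimes and the stationarity test follow \citet{FZ12}. The test functions at the boundary are in the style of \citet{Lamperti}. The rate $T^{1/4}$ and mixed normality are familiar from null recurrent regression \citep{PP,KT}, and our time change adapts the asymptotic Knight theorem of \citet{PY}.

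Section~\ref{s2} gives a representation of the BNB distribution. Section~\ref{s3} treats stationarity and moments, and Section~\ref{s4} treats estimation in the general class. Section~\ref{s5} covers the linear model, and Section~\ref{s6} concludes. Proofs are in the Appendix. Statement numbers of \citet{G} refer to the arXiv version.

\section{Preliminaries}\label{s2}

For $\xi=(r,\alpha)\in(0,\infty)\times(1,\infty)$, put $\gamma=(\alpha-1)/r$. The distribution $\mathcal{BNB}(\lambda,\xi)$ with mean $\lambda>0$ has probability mass function (pmf)
\[
p(y|\lambda,\xi)=\frac{\Gamma(y+r)}{\Gamma(y+1)\Gamma(r)}\,\frac{B(\alpha+r,\gamma\lambda+y)}{B(\alpha,\gamma\lambda)},\qquad y\in\mathbb N=\{0,1,\dots\},
\]
and $\mathcal{BNB}(0,\xi)$ is the point mass at zero. With $b=\gamma\lambda$,
\begin{equation}\label{ratio}
(y+1)\,\frac{p(y+1|\lambda,\xi)}{p(y|\lambda,\xi)}=\frac{(y+r)(y+b)}{y+\alpha+r+b}.
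\end{equation}
The right-hand side is in lowest terms. Hence the pmf determines $\alpha$ and the unordered pair $\{r,b\}$, and it is symmetric in $r$ and $b$.

We use this symmetry to write the BNB as a mixture of negative binomials of size $b$, instead of size $r$. Let $U$ have the beta prime density $u^{r-1}(1+u)^{-\alpha-r}/B(r,\alpha)$. Put $Z=\gamma U$ and denote its density by $f_\xi$. Then $\E Z=1$, and $\E Z^m<\infty$ exactly when $-r<m<\alpha$. Given $Z$, let $\{N(\lambda)\}_{\lambda\ge0}$ be the nondecreasing L\'evy process with negative binomial marginals
\[
\PP(N(\lambda)=y\mid Z)=\frac{\Gamma(\gamma\lambda+y)}{\Gamma(\gamma\lambda)\,y!}\,U^y(1+U)^{-\gamma\lambda-y}.
\]
Integrating over $U$ shows that $N(\lambda)\sim\mathcal{BNB}(\lambda,\xi)$. Moreover,
\begin{equation}\label{levy}
\E\big(|N(\lambda)-N(\lambda')|\,\big|\,Z\big)=Z|\lambda-\lambda'|,\qquad \operatorname{Var}(N(\lambda)\mid Z)=\lambda Z(1+Z/\gamma).
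\end{equation}

\section{BNB autoregressive models}\label{s3}

Let $g:\mathbb N\times[0,\infty)\to[0,\infty)$. A BNB autoregression is a solution of
\begin{equation}\label{model}
y_t\mid(\lambda_s,y_{s-1})_{s\le t}\sim\mathcal{BNB}(\lambda_t,\xi),\qquad \lambda_{t+1}=g(y_t,\lambda_t).
\end{equation}
For $c_1>0$ and $c_2\ge0$, let $\Lip(c_1,c_2)$ be the class of functions $g$ such that
\[
|g(y,\lambda)-g(y',\lambda')|\le c_1|y-y'|+c_2|\lambda-\lambda'|.
\]

\begin{theorem}[stationarity and ergodicity]\label{t31}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\chi:=\E\log(c_2+c_1Z)<0$.
\item[(b)] Model \eqref{model} has a strictly stationary solution for every $g\in\Lip(c_1,c_2)$.
\item[(c)] It has one for $g(y,\lambda)=\omega+c_2\lambda+c_1y$ with some $\omega>0$.
\end{enumerate}
If they hold, then for every $g\in\Lip(c_1,c_2)$ the stationary solution is unique in law and ergodic, $\lambda_t$ is a measurable function of $(y_{t-1},y_{t-2},\dots)$, and $\{y_t\}$ is $\beta$-mixing at a geometric rate.
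\end{theorem}

Jensen's inequality gives $\chi<\log(c_1+c_2)$. The region is therefore strictly larger than that of \citet[Theorem 3.1]{G}, and it contains the integrated case $c_1+c_2=1$. For example, if $r=1$, $\alpha=2$ and $c_2=0$, then $\E\log Z=-1$ and the condition is $c_1<e$ instead of $c_1<1$. The next result shows which moments exist.

\begin{theorem}[moments]\label{t32}
Let $m>0$ and $g\in\Lip(c_1,c_2)$. If $\E(c_2+c_1Z)^m<1$, then $\chi<0$ and the stationary solution has $\E\lambda_t^m<\infty$ and $\E y_t^m<\infty$. Conversely, if $g$ is as in (c), $\chi<0$ and $\E(c_2+c_1Z)^m\ge1$, then both moments are infinite.
\end{theorem}

The cases $m=1$ and $m=2$ give back the conditions of \citet[Theorems 3.1 and 3.2]{G}.

\section{Maximum Likelihood estimation}\label{s4}

Now let $g=g_\theta$ and $\kappa=(\xi,\theta)$, with true value $\kappa_0$. Starting from a fixed $\hat\lambda_1>0$, put $\hat\lambda_{t+1}(\theta)=g_\theta(y_t,\hat\lambda_t(\theta))$. The ML estimator $\hat\kappa_T$ maximizes
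\[
L_T(\kappa)=\sum_{t=1}^T\hat l_t(\kappa),\qquad \hat l_t(\kappa)=\log p(y_t|\hat\lambda_t(\theta),\xi),
\]
over a compact set $K$ that contains $\kappa_0$.

\subsection{Consistency}

\begin{assumption}\label{a1}
$K=\Xi\times\Theta$ with $\Xi\subset(0,\infty)\times(1,\infty)$. The function $g_\theta(y,\lambda)$ is continuous in $(\theta,\lambda)$ and bounded below by some $\bar c>0$. There are constants $\bar c_1<\infty$ and $\bar c_2<1$ such that $g_\theta\in\Lip(\bar c_1,\bar c_2)$ for all $\theta\in\Theta$. Finally, $g_{\theta_0}\in\Lip(c_1,c_2)$ with $\chi<0$ at $\xi_0$, and the data come from the stationary solution.
\end{assumption}

\begin{assumption}[identifiability]\label{a2}
For all $\lambda>0$ and $\theta\ne\theta_0$ there is a $y$ with $g_\theta(y,\lambda)\neq g_{\theta_0}(y,\lambda)$. Moreover, $\lambda_t$ is not almost surely constant.
\end{assumption}

The last requirement does not appear in \citet{G}, but it is needed there too. If $g_\theta\equiv\theta$, exchanging $r$ and $\gamma\theta$ leaves the likelihood unchanged.

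\begin{theorem}[consistency]\label{t41}
Under Assumptions~\ref{a1} and \ref{a2}, $\hat\kappa_T\to\kappa_0$ almost surely.
\end{theorem}

\subsection{Asymptotic normality}

Let $\tilde\lambda_t(\theta)$ be the filter started in the infinite past, and put $l_t(\kappa)=\log p(y_t|\tilde\lambda_t(\theta),\xi)$. Let $\Theta_0\subset\Theta$ be a closed ball centered at $\theta_0$. The first assumption below is a local version of Assumptions 4.6 and 4.7 of \citet{G}. The second replaces the finite variance.

\begin{assumption}\label{a3}
For $\theta\in\Theta_0$, the function $g_\theta(y,\lambda)$ is twice continuously differentiable in $(\theta,\lambda)$. Its first and second derivatives are Lipschitz in $(y,\lambda)$, uniformly in $\theta$. The components of $\partial_\theta g_{\theta_0}(y_t,\lambda_t)$ are linearly independent random variables.
\end{assumption}

\begin{assumption}\label{a4}
$\E\sup_{\theta\in\Theta_0}\big(|\nabla\log\tilde\lambda_t(\theta)|^2+|\nabla^2\log\tilde\lambda_t(\theta)|\big)<\infty$.
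\end{assumption}

\begin{theorem}[asymptotic normality]\label{t42}
Let Assumptions~\ref{a1}--\ref{a4} hold and let $\kappa_0\in\operatorname{int}(K)$. Then $F_0=-\E\nabla^2l_t(\kappa_0)$ is positive definite and $\sqrt T(\hat\kappa_T-\kappa_0)\xrightarrow{d}\mathcal N(0,F_0^{-1})$.
\end{theorem}

Assumption~\ref{a4} concerns relative changes of the filter, and these can be small even when the filter has no mean.

\begin{proposition}\label{p41}
Under Assumptions~\ref{a1} and \ref{a3}, Assumption~\ref{a4} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $\E y_t^2<\infty$.
\item[(ii)] For some $C$ and all $\theta\in\Theta_0$, $y$ and $\lambda$,
\[
\lambda|\partial_\lambda g|\le g,\qquad |\partial_\theta g|+|\partial_\theta^2g|+\lambda|\partial_\theta\partial_\lambda g|+\lambda^2|\partial^2_\lambda g|\le Cg.
\]
\end{enumerate}
On the other hand, there is a model with $c_1+c_2<1$ that satisfies Assumptions~\ref{a1}--\ref{a3} and has infinite Fisher information.
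\end{proposition}

Case (i) is the setting of \citet[Theorem 4.2]{G}. Case (ii) involves no moments and includes the linear update with positive coefficients.

\section{BNB-INGARCH model}\label{s5}

\subsection{The model}

The BNB-INGARCH model has $\theta=(\omega,\phi,\tau)$ and
\begin{equation}\label{lin}
\lambda_{t+1}=\omega+\phi\lambda_t+\tau y_t,\qquad \omega>0,\ \phi\ge0,\ \tau>0.
\end{equation}
We separate the intercept by writing $\kappa=(\psi,\omega)$ with $\psi=(r,\alpha,\phi,\tau)$. The process starts from an arbitrary $\lambda_1>0$, which may differ from $\hat\lambda_1$. Put $\chi(\psi)=\E\log(\phi+\tau Z)$ and $\chi_0=\chi(\psi_0)$. By Theorem~\ref{t31}, a stationary solution exists if and only if $\chi_0<0$. We call the cases $\chi_0<0$, $\chi_0=0$ and $\chi_0>0$ stationary, critical and explosive. Lemmas~\ref{lcrit} and \ref{lapprox} show that a critical process returns forever to a bounded set, and that an explosive process satisfies $t^{-1}\log\lambda_t\to\chi_0$ almost surely.

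\subsection{Estimation in the three regimes}

Let $K=K_1\times[\underline\omega,\overline\omega]$, where $0<\underline\omega<\overline\omega$ and $K_1$ is any compact subset of $(0,\infty)\times(1,\infty)\times[0,\infty)\times(0,\infty)$. Neither stationarity nor $\phi<1$ is imposed.

\begin{theorem}[consistency]\label{t51}
For every $\kappa_0\in K$, we have $\hat\psi_T\to\psi_0$ almost surely. If $\chi_0<0$, then also $\hat\omega_T\to\omega_0$ almost surely.
\end{theorem}

For $\chi_0\ge0$, the asymptotic variance is defined as follows. Let $\{Z_t\}$ be iid with density $f_{\xi_0}$, and put
\begin{equation}\label{vstar}
A_t=\phi_0+\tau_0Z_t,\qquad v_t^*=\tau\sum_{j\ge1}\frac{\phi^{j-1}Z_{t-j}}{A_{t-1}\cdots A_{t-j}}.
\end{equation}
Then $F_\infty$ is the covariance matrix of the gradient at $\psi_0$ of the map $\psi\mapsto\log\{f_\xi(Z_t/v_t^*)/v_t^*\}$. We write $J_T=-\nabla^2L_T(\hat\kappa_T)$ for the observed information and $J_T^\psi$ for its $\psi$-block.

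\begin{theorem}[limit distribution]\label{t52}
Let $\kappa_0\in\operatorname{int}(K)$. The matrices $F_0$ and $F_\infty$ below are finite and positive definite.
\begin{enumerate}
\item[(i)] If $\chi_0<0$, then $\sqrt T(\hat\kappa_T-\kappa_0)\xrightarrow{d}\mathcal N(0,F_0^{-1})$ and $J_T/T\xrightarrow{p}F_0$.
\item[(ii)] If $\chi_0=0$, then, with $D_T=\operatorname{diag}(T^{1/2}I_4,T^{1/4})$, jointly
\[
D_T(\hat\kappa_T-\kappa_0)\xrightarrow{d}\big(G,\ \zeta/\sqrt{\mathcal V}\big),\qquad D_T^{-1}J_TD_T^{-1}\xrightarrow{d}\operatorname{diag}(F_\infty,\mathcal V).
\]
Here $G\sim\mathcal N(0,F_\infty^{-1})$, the variable $\zeta$ is standard normal and independent of $(G,\mathcal V)$, and $\mathcal V$ is distributed as $c_0|\zeta|$ for a constant $c_0>0$. No estimator of $\omega$ has error $o_p(T^{-1/4})$ both at $\omega_0$ and along $\omega_0+T^{-1/4}$.
\item[(iii)] If $\chi_0>0$, then $\sqrt T(\hat\psi_T-\psi_0)\xrightarrow{d}\mathcal N(0,F_\infty^{-1})$ and $J_T^\psi/T\xrightarrow{p}F_\infty$. The laws of $\{y_t\}_{t\ge1}$ for different values of $\omega$ are equivalent, so $\omega$ has no consistent estimator.
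\end{enumerate}
\end{theorem}

When $\chi_0<0$, both theorems apply to the stationary solution by conditioning on $\lambda_1$. By (i) and (ii), the usual $t$-ratios based on $J_T^{-1}$ are asymptotically standard normal for all five parameters whenever $\chi_0\le0$. We also obtain a test of stationarity. With $\nabla\chi$ evaluated at $\hat\psi_T$, the statistic
\[
\chi(\hat\psi_T)\big/\big\{\nabla\chi^\top(J_T^\psi)^{-1}\nabla\chi\big\}^{1/2}
\]
is asymptotically standard normal if $\chi_0=0$, by the delta method. It tends in probability to $-\infty$ if $\chi_0<0$ and to $+\infty$ if $\chi_0>0$.

\section{Conclusion}\label{s6}

Stationarity of BNB autoregressions is governed by a logarithmic moment of the beta prime distribution, and the resulting condition cannot be improved within the Lipschitz class. For the linear model, the behavior of the ML estimator is now known at every interior parameter value. We have not treated higher-order recursions, nonlinear updates outside the stationarity region, or the limit distribution at $\phi_0=0$. The score-driven model of \citet{G} also calls for a separate analysis, because global Lipschitz constants describe its update poorly.

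\appendix
\section{Appendix}

Constants $C,c,\delta>0$ and $\rho\in(0,1)$ may change from line to line, and $x\asymp x'$ means $cx'\le x\le Cx'$. Let $(Z_t,N_t)_{t\in\mathbb Z}$ be iid copies of $(Z,N)$, with natural filtration $\G_t$. The sequence $\{\lambda_t\}$ is a Markov chain, with transition operator $P$, and we realize it by $y_t=N_t(\lambda_t)$. We write $\ell(y,x,\xi)=\log p(y|e^x,\xi)$.

Besides standard ergodic theorems, we use two published results.
\begin{itemize}
\item \emph{Hopf's theorem} \citep[Theorem 2.2.5]{Aar}. Let $S$ preserve a $\sigma$-finite measure $\mu$. Let $f,f_0\in L^1(\mu)$ with $f_0>0$ and $\sum_tf_0\circ S^t=\infty$ a.e. Then $\sum_{t\le T}f\circ S^t/\sum_{t\le T}f_0\circ S^t$ converges a.e.\ to a function $\bar f$ with $\int\bar ff_0\,d\mu=\int f\,d\mu$.
\item \emph{The martingale central limit theorem} \citep{Hel}. Consider sums of a martingale difference array up to stopping times, under the conditional Lindeberg condition. If the summed conditional variances converge in probability to a constant, the sum is asymptotically normal with that variance. If the stopping times increase with an index $u$ and the limit is linear in $u$, the sums converge weakly to a Brownian motion.
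\end{itemize}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{t31}]
Assume (a). The function $\eps\mapsto\E(c_2+c_1Z)^\eps$ has right derivative $\chi$ at zero, so it takes a value $\rho<1$ at some $\eps\in(0,1)$. Put $\Phi_t(\lambda)=g(N_t(\lambda),\lambda)$. By \eqref{levy} and Jensen's inequality given $Z_t$,
\begin{equation}\label{contr}
\E|\Phi_t(\lambda)-\Phi_t(\lambda')|^\eps\le\E(c_2+c_1Z_t)^\eps\,|\lambda-\lambda'|^\eps=\rho|\lambda-\lambda'|^\eps.
\end{equation}
Let $\lambda_t^{(n)}=\Phi_{t-1}\circ\dots\circ\Phi_{t-n}(0)$. Then $\E|\lambda_t^{(n+1)}-\lambda_t^{(n)}|^\eps\le\rho^ng(0,0)^\eps$, so $\lambda_t^{(n)}$ converges a.s.\ and in $L^\eps$ to some $\lambda_t^*$. Since $\Phi_t$ is independent of $\G_{t-1}$, \eqref{contr} gives $\lambda^*_{t+1}=\Phi_t(\lambda_t^*)$. With $y_t^*=N_t(\lambda_t^*)$ we obtain a solution that is a fixed function of a shifted iid sequence. It is therefore stationary and ergodic, and (b) holds.

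Start a second chain at time $1$ from a point $\lambda_1$, with the same noise. By \eqref{levy}, the conditional probability of $y_t\ne y_t^*$ given the past is at most $\min(1,|\lambda_t-\lambda_t^*|)\le|\lambda_t-\lambda_t^*|^\eps$. Hence
\begin{equation}\label{couple}
\PP(y_t\ne y_t^*)\le\E|\lambda_t-\lambda_t^*|^\eps\le\rho^{t-1}\E|\lambda_1-\lambda_1^*|^\eps.
\end{equation}
This proves uniqueness of the invariant law. Taking for $\lambda_1$ an independent copy of $\lambda_1^*$ and summing over $t\ge n$ bounds the $n$th mixing coefficient by $C\rho^n$. Finally, (a) implies $c_2<1$. The recursion started from $0$ at time $t-n$ and fed with $y^*_{t-n},\dots,y^*_{t-1}$ is within $c_2^n\lambda^*_{t-n}$ of $\lambda_t^*$, which gives the measurability claim.

Clearly (b) implies (c). Suppose that (c) holds and $\chi\ge0$. Lemma~\ref{lcrit}(i) gives $T^{-1}\sum_{t\le T}\E(\lambda_t^{-1}|\lambda_1)\to0$. Since $\lambda_t\ge\omega$, bounded convergence and stationarity give $\E\lambda_1^{-1}=0$, which is impossible.
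\end{proof}

\begin{proof}[Proof of Theorem~\ref{t32}]
Put $A=c_2+c_1Z$. If $\E A^m<1$, then $\chi<0$ by Jensen's inequality, and $m<\alpha$. We have $g(y,\lambda)\le1+g(0,0)+c_2\lambda+c_1y$, and $N_t$ is nondecreasing. So the stationary solution is dominated by that of a linear model, and we may assume that $g$ is linear. Lemma~\ref{lstep}(ii) gives $P\lambda^m\le\rho\lambda^m+C$. Iteration and Fatou's lemma give $\E\lambda_t^m<\infty$. By Lemma~\ref{lpmf}(i), $\E((1+y_t)^m|\lambda_t)\asymp\lambda_t^m$ for $0<m<\alpha$, so the same holds for $y_t$.

For the converse, note that $u\mapsto\E A^u$ is convex, has negative slope at zero, and diverges as $u\uparrow\alpha$. There is thus a unique $m_*\in(0,\alpha)$ with $\E A^{m_*}=1$, and $m\ge m_*$. It suffices to show that $\E\lambda_t^{m_*}=\infty$. Take $\delta$ from Lemma~\ref{lstep}(ii) for $m_*$, take $0<\eps<\min(\delta,m_*)$, and put $V_0(\lambda)=\lambda^{m_*}-\lambda^{m_*-\eps}$. Then
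\[
PV_0-V_0=O(\lambda^{m_*-\delta})+\big(1-\E A^{m_*-\eps}+o(1)\big)\lambda^{m_*-\eps},
\]
which is positive for $\lambda$ larger than some $R$. Let $V=(V_0-M)^+$, where $M>0$ bounds $V_0$ on $[\omega,R]$. Where $V>0$ we have $PV\ge PV_0-M>V$. Where $V=0$ we have $PV>0$, because the BNB has unbounded support. Thus $PV>V$ everywhere, and stationarity forces $\E V(\lambda_t)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t41}]
We know that $\E y_t^\eps<\infty$ for some $\eps>0$. Since $\bar c_2<1$, the backward iterates of the filter converge uniformly on $\Theta$. The limit $\tilde\lambda_t(\theta)$ is continuous, $\tilde\lambda_t(\theta_0)=\lambda_t$, and
\begin{equation}\label{filt}
\sup_\Theta\tilde\lambda_t\le C\sum_{j\ge0}\bar c_2^{\,j}(1+y_{t-1-j}),\qquad \sup_\Theta|\hat\lambda_t-\tilde\lambda_t|\le\bar c_2^{\,t-1}\sup_\Theta|\hat\lambda_1-\tilde\lambda_1|.
\end{equation}
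By Lemma~\ref{lpmf}(ii), $\sum_t\sup_K|\hat l_t-l_t|<\infty$ a.s. By Lemma~\ref{lpmf}(i), the continuous function $q_t(\kappa)=l_t(\kappa)+\log(1+y_t)$ is bounded above by a constant, and $q_t(\kappa_0)$ is integrable. The argument of \citet{Wald}, with the ergodic theorem, therefore applies once we know that $\E q_t(\kappa)<\E q_t(\kappa_0)$ for $\kappa\ne\kappa_0$.

By Jensen's inequality, this can fail only if the two conditional pmfs coincide a.s. In that case \eqref{ratio} gives $\alpha=\alpha_0$ and $\{r,\gamma\tilde\lambda_t(\theta)\}=\{r_0,\gamma_0\lambda_t\}$. If $r\ne r_0$, then $\gamma_0\lambda_t=r$ a.s., which is excluded. So $\xi=\xi_0$ and $\tilde\lambda_t(\theta)=\lambda_t$ for all $t$, whence $g_\theta(y_t,\lambda_t)=g_{\theta_0}(y_t,\lambda_t)$ a.s. The conditional law of $y_t$ has full support, so Assumption~\ref{a2} gives $\theta=\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t42}]
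The derivatives of the filter satisfy
\begin{equation}\label{der}
\begin{aligned}
\nabla\lambda_{t+1}&=\partial_\theta g+\partial_\lambda g\,\nabla\lambda_t,\\
\nabla^2\lambda_{t+1}&=\partial^2_\theta g+(\partial_\theta\partial_\lambda g)\nabla\lambda_t^\top+\nabla\lambda_t(\partial_\theta\partial_\lambda g)^\top+\partial_\lambda^2g\,\nabla\lambda_t\nabla\lambda_t^\top+\partial_\lambda g\,\nabla^2\lambda_t.
\end{aligned}
\end{equation}
Here $|\partial_\lambda g|\le\bar c_2$, the terms $\partial_\theta\partial_\lambda g$ and $\partial^2_\lambda g$ are bounded, and the other coefficients are $O(1+y+\lambda)$. All are Lipschitz in $\lambda$.

Call a stationary sequence tame if it has a moment of some positive order. Tameness is preserved by products and by geometrically weighted sums of past values, and a tame sequence is a.s.\ $o(\rho^{-t})$ for every $\rho<1$. Now solve the two linear recursions \eqref{der} in turn, using \eqref{filt}, as in \citet{SM}. This shows that $\tilde\lambda_t$ is twice continuously differentiable on $\Theta_0$ and that the suprema of its derivatives are tame. It also shows that they differ from the derivatives of $\hat\lambda_t$ by $O(\rho^t)$, uniformly and a.s. By Lemma~\ref{lpmf}(ii), $\sum_t\sup_{\Xi\times\Theta_0}|\nabla^i\hat l_t-\nabla^il_t|<\infty$ a.s.\ for $i=1,2$.

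The same lemma and Assumption~\ref{a4} show that $\nabla l_t(\kappa_0)$ is a square integrable stationary martingale difference and that $\E\sup_{\Xi\times\Theta_0}|\nabla^2l_t|<\infty$. The information identity gives $F_0=\E\nabla l_t(\kappa_0)\nabla l_t(\kappa_0)^\top$. If $F_0$ is nonsingular, the result follows from a Taylor expansion of $\nabla L_T(\hat\kappa_T)=0$, the martingale central limit theorem and the uniform ergodic theorem.

Suppose that $u^\top\nabla l_t(\kappa_0)=0$ a.s.\ for some $u=(u_r,u_\alpha,u_\theta)$. Let $u_b$ be the derivative of $b=\gamma\tilde\lambda_t(\theta)$ in the direction $u$, which depends only on the past. By full support and \eqref{ratio}, a.s.,
\[
\frac{u_r}{y+r_0}+\frac{u_b}{y+b}-\frac{u_r+u_b+u_\alpha}{y+\alpha_0+r_0+b}=0\qquad\text{for all }y\in\mathbb N.
\]
With positive probability $b\ne r_0$, and then the three poles are distinct. Hence $u_r=u_\alpha=0$, and the identity gives $u_b=0$ a.s. Thus $u_\theta^\top\nabla\tilde\lambda_t(\theta_0)=0$ for all $t$. Now \eqref{der} and Assumption~\ref{a3} give $u_\theta=0$.
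\end{proof}

\begin{proof}[Proof of Proposition~\ref{p41}]
In case (i), \eqref{filt} and \eqref{der} show that $\sup|\nabla\tilde\lambda_t|$ has a second moment and $\sup|\nabla^2\tilde\lambda_t|$ has a first moment. Since $\tilde\lambda_t\ge\bar c$, the claim follows.

In case (ii), the function $\log g_\theta(y,e^x)$ has bounded first and second derivatives in $(\theta,x)$. Its $x$-derivative is at most $1$ in absolute value. Let $\Pi_{t,j}$ be the absolute value of the product of these $x$-derivatives over the times $t-j,\dots,t-1$. The product telescopes, so
\[
\Pi_{t,j}\le\min\big(1,\ \bar c_2^{\,j}\,\tilde\lambda_{t-j}/\tilde\lambda_t\big).
\]
As $\sup\tilde\lambda_t$ is tame and $\tilde\lambda_t\ge\bar c$, every $L^k$ norm of $\sup_\theta\Pi_{t,j}$ decays geometrically in $j$. Iterating the recursions for $x_t=\log\tilde\lambda_t$ gives
\[
|\nabla x_t|\le C\sum_{j\ge0}\Pi_{t,j},\qquad|\nabla^2x_t|\le C\sum_{j\ge0}\Pi_{t,j}(1+|\nabla x_{t-1-j}|)^2.
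\]
So the suprema of both have moments of all orders.

For the example, let $d_I(y)$ be the distance from $y$ to $I=\bigcup_{k\ge0}[4^k,2\cdot4^k]$. Take
\[
g_\theta(y,\lambda)=2+\theta d_I(y)+\tfrac13\sin\lambda,\qquad\Theta=[\tfrac16,\tfrac13],\quad\theta_0=\tfrac14,\quad1<\alpha_0\le2.
\]
Assumptions~\ref{a1}--\ref{a3} hold with $c_1=c_2=1/3$. The derivative of the filter at $\theta_0$ satisfies $\lambda'_{t+1}=d_I(y_t)+\frac13\cos(\lambda_t)\lambda_t'$. By Lemma~\ref{lpmf}(i), the event $\{y_t\in I\}$ has conditional probability at least $c$, and on this event $\lambda_{t+1}\in[5/3,7/3]$. The Fisher information for $\theta$ is therefore at least $c\,\E[\cos^2(\lambda_t)\lambda_t'^2]$.

Condition on the past of $y_{t-1}$. Then $\lambda_t-\theta_0d_I(y_{t-1})$ and $\lambda_t'-d_I(y_{t-1})$ are fixed, and $\PP(y_{t-1}=y)\asymp y^{-1-\alpha_0}$ for $y\ge1$. On $[2.5\cdot4^k,3\cdot4^k]$ we have $d_I(y)=y-2\cdot4^k\ge y/5$. Moreover, $\cos^2x+\cos^2(x+\theta_0)\ge1-\cos\theta_0>0$ for all $x$. For large $k$, each of these intervals thus contributes at least $c\,4^{k(2-\alpha_0)}$, and the conditional expectation is infinite.
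\end{proof}

\noindent\textbf{Notation for the linear model.}
Put $w_t=1/\lambda_t$, $z_t=(1+y_t)/\lambda_t$ and $a_t=\lambda_{t+1}/\lambda_t$. We compare these with a stationary ergodic sequence $(w_t^*,z_t^*,a_t^*)$. If $\chi_0<0$, it is computed from the stationary solution with the same noise. If $\chi_0\ge0$, it is $(0,Z_t,A_t)$. In both cases $\E\log a_t^*=\chi_+:=\max(\chi_0,0)$, and $\phi_0<e^{\chi_+}$. The ratio $v_t(\theta)=\hat\lambda_t(\theta)/\lambda_t$ equals
\begin{equation}\label{v}
v_t(\theta)=\sum_{j=1}^{t-1}\phi^{j-1}\,\frac{\omega w_{t-j}+\tau(z_{t-j}-w_{t-j})}{a_{t-1}\cdots a_{t-j}}+\phi^{t-1}\hat\lambda_1w_t.
\end{equation}
Let $v_t^*(\theta)$ be the corresponding infinite series in the starred variables. It agrees with \eqref{vstar} when $\chi_0\ge0$, and $v_t^*(\theta_0)=1$ by telescoping. With the function $Q$ of Lemma~\ref{lpmf}, put
\[
q_t(\kappa)=\hat l_t(\kappa)+\log(1+y_t)=Q(w_t,z_t,v_t(\theta),\xi),\qquad q_t^*(\kappa)=Q(w_t^*,z_t^*,v_t^*(\theta),\xi).
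\]
Up to a term free of $\kappa$, $q_t^*$ is a conditional log-likelihood that is correctly specified at $\kappa_0$. It is that of $y_t^*$ if $\chi_0<0$, and that of $Z_t$ if $\chi_0\ge0$.

We say that $u_t\to0$ \emph{in density} if $T^{-1}\#\{t\le T:|u_t|>\eta\}\to0$ a.s.\ for every $\eta>0$. If $X_t-X_t^*\to0$ in density, $\{X_t^*\}$ is stationary and ergodic, and $f$ is continuous, then $f(X_t)-f(X_t^*)\to0$ in density. This holds because $X_t^*$ spends all but an arbitrarily small fraction of its time in a compact set.

\begin{proof}[Proof of Theorem~\ref{t51}]
By Lemma~\ref{lapprox}, $q_t(\kappa_0)-q_t^*(\kappa_0)\to0$ in density. With $\Delta_t$ as in that lemma, Lemma~\ref{lpmf}(i) gives
\[
|q_t(\kappa_0)|\le C\big(1+|\log z_t^*|+\Delta_t+|\log v_t(\theta_0)|\big).
\]
The last two terms have vanishing averages, by Lemmas~\ref{lapprox} and \ref{lmom}. Hence $T^{-1}\sum_{t\le T}q_t(\kappa_0)\to\E q_t^*(\kappa_0)$ a.s.

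Fix $\kappa_1\in K$ with $\psi_1\ne\psi_0$, or merely with $\kappa_1\neq\kappa_0$ if $\chi_0<0$. By compactness, it suffices to find a neighborhood $B$ of $\kappa_1$ in $K$ such that
\begin{equation}\label{wald}
\limsup_{T\to\infty}\frac1T\sum_{t\le T}\sup_Bq_t<\E q_t^*(\kappa_0)\quad\text{a.s.}
\end{equation}
We use two facts: $v_t(\theta)$ increases in each coordinate of $\theta$, and $Q\le C-c|\log(z/v)|$ by Lemma~\ref{lpmf}(i).

Suppose first that $\phi_1\ge e^{\chi_+}$. Take $\theta_-$ strictly below $\theta_1$ with $\phi_-<e^{\chi_+}$, and let $B=\{\kappa\in K:\theta\ge\theta_-\}$. By Lemma~\ref{lapprox}(ii) and truncation, the left-hand side of \eqref{wald} is at most $C-c\,\E\log^+(v_t^*(\theta_-)/z_t^*)$. By Lemma~\ref{lapprox}(iii), this tends to $-\infty$ as $\phi_-\uparrow e^{\chi_+}$.

Suppose now that $\phi_1<e^{\chi_+}$. Let $B$ be cut out by a small box $\Xi_1\times[\theta_-,\theta_+]$ with $\phi_+<e^{\chi_+}$. Then $\sup_Bq_t$ is at most the maximum of $Q(w_t,z_t,v,\xi)$ over $\xi\in\Xi_1$ and $v\in[v_t(\theta_-),v_t(\theta_+)]$. This maximum is a continuous function of $(w_t,z_t,v_t(\theta_-),v_t(\theta_+))$, and it is bounded above. So the left-hand side of \eqref{wald} is at most the expectation of its starred version. That expectation decreases to $\E q_t^*(\kappa_1)$ as the box shrinks.

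It remains to show that $\E q_t^*(\kappa_1)<\E q_t^*(\kappa_0)$. For $\chi_0<0$ this follows as in the proof of Theorem~\ref{t41}. For $\chi_0\ge0$, equality would force the conditional densities of $Z_t$ to coincide. The density $f_\xi(\cdot/v)/v$ determines $(r,\alpha,v)$, so $\xi_1=\xi_0$ and $v_t^*(\theta_1)=1$ for all $t$. The recursion $v_{t+1}^*=(\phi v_t^*+\tau Z_t)/A_t$ then gives $(\phi_1,\tau_1)=(\phi_0,\tau_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t52}]
\emph{Step 1: bounds on derivatives.}
Take the neighborhood $B$ of $\psi_0$ and the envelope $W_t$ from Lemma~\ref{lmom} with $k=60$. Shrink $B$ so that $\phi\le\bar\phi<e^{\chi_+}$ on it. By Lemma~\ref{lpmf}(ii), on $B\times[\underline\omega,\overline\omega]$,
\[
|\nabla\hat l_t|\le C(|\log z_t|+W_t^2),\qquad|\nabla^2\hat l_t|+|\nabla^3\hat l_t|\le CW_t^6.
\]
If a derivative involves $\omega$, each of its terms contains $\partial_\omega v_t=w_t\sum_{i\le t-2}\phi^i$ or a $\phi$-derivative of it. Hence every derivative of $L_T$ of order at most three that involves $\omega$ is bounded by $CH_T$, where
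\[
H_T=\sum_{t\le T}W_t^6\,w_t\sum_{i<t}(1+i)^2\bar\phi^{\,i}.
\]
If $\chi_0>0$, then $t^{-1}\log w_t\to-\chi_0$, and $W_t^6\le t^2$ eventually by the Borel--Cantelli lemma. So $H_\infty<\infty$ a.s. If $\chi_0=0$, then $\bar\phi<1$, and H\"older's inequality and Lemma~\ref{lcrit}(i) give
\begin{equation}\label{H}
\E H_T\le C\Big(\sum_{t\le T}\E W_t^{60}\Big)^{1/10}\Big(\sum_{t\le T}\E w_t^{10/9}\Big)^{9/10}\le CT^{0.55}.
\end{equation}

\emph{Step 2: score and Hessian at $\kappa_0$.}
For $i=1,2$, Lemmas~\ref{lapprox} and \ref{lpmf}(iii) show that $\nabla^i\hat l_t(\kappa_0)-\nabla^iq_t^*(\kappa_0)\to0$ in density. The first term is bounded in $L^4$ by Step 1. By truncation, so is the second. The averages of the squared $L^2$ norms of these differences therefore tend to zero. The sequence $s_t^*=\nabla q_t^*(\kappa_0)$ is a stationary ergodic $\G_t$-martingale difference, and $F:=\E s_t^*s_t^{*\top}=-\E\nabla^2q_t^*(\kappa_0)$.

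Define $s_t$ like $\nabla\hat l_t(\kappa_0)$, but with the derivatives of $\ell$ evaluated at $\log\lambda_t$. Then $s_t$ is a $\G_t$-martingale difference. By Lemmas~\ref{lmom} and \ref{lpmf}(ii), $\sum_t\|s_t-\nabla\hat l_t(\kappa_0)\|_2<\infty$. Orthogonality gives $\E|\sum_{t\le T}(s_t-s_t^*)|^2=o(T)$. Consequently,
\begin{equation}\label{sh}
\nabla L_T(\kappa_0)=\sum_{t\le T}s_t^*+o_p(\sqrt T),\qquad-T^{-1}\nabla^2L_T(\kappa_0)\xrightarrow{p}F.
\end{equation}

If $\chi_0<0$, then $F=F_0$. It is nonsingular as in the proof of Theorem~\ref{t42}, because $1$, $\lambda_t^*$ and $y_t^*$ are linearly independent. The third derivatives of $L_T$ are $O_p(T)$ near $\kappa_0$, so (i) follows from Theorem~\ref{t51} and \eqref{sh}.

If $\chi_0\ge0$, then $q_t^*$ does not depend on $\omega$. From now on $s_t^*$ denotes its gradient in $\psi$, whose covariance is $F_\infty$. Up to constants, the scores of the scaled beta prime family for $r$, $\alpha$ and the scale are $\log(U/(1+U))$, $\log(1+U)$ and $U/(1+U)$. These and the constant function are linearly independent. So $u^\top s_t^*=0$ a.s.\ implies $u_r=u_\alpha=0$ and $u_\phi\partial_\phi v_t^*+u_\tau\partial_\tau v_t^*=0$. The recursion for $v_t^*$ turns this into $u_\phi+u_\tau Z_t=0$. Hence $u=0$, and $F_\infty$ is nonsingular.

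\emph{Step 3: expansion for $\psi$, and the explosive case.}
Let $\chi_0\ge0$. By Step 1, uniformly in $\omega$,
\[
|\nabla_\psi^2L_T(\psi,\omega)-\nabla_\psi^2L_T(\kappa_0)|\le|\psi-\psi_0|\,O_p(T)+CH_T.
\]
Since $\hat\psi_T\to\psi_0$, we get $J_T^\psi/T\to F_\infty$ in probability. Expanding $\nabla_\psi L_T(\hat\kappa_T)=0$ gives
\begin{equation}\label{psi}
\sqrt T(\hat\psi_T-\psi_0)=\big(F_\infty^{-1}+o_p(1)\big)\Big\{T^{-1/2}\sum_{t\le T}s_t^*+o_p(1)+O\big(T^{-1/2}H_T|\hat\omega_T-\omega_0|\big)\Big\}.
\end{equation}
For $\chi_0>0$ this proves asymptotic normality. Consider next two values of $\omega$, with the same $\psi_0$ and $\lambda_1$. The $t$th term of their log-likelihood ratio is at most $Cw_t\sum_{i<t}\phi_0^i$ in absolute value. This is a.s.\ summable under both laws, so the laws are equivalent. Part (iii) is proved.

\emph{Step 4: consistency of $\hat\omega_T$ in the critical case.}
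Let $\chi_0=0$. By \eqref{H} and \eqref{psi}, $\hat\psi_T-\psi_0=O_p(T^{-0.45})$. Put $\Psi_T(\omega)=L_T(\psi_0,\omega)-L_T(\kappa_0)$. From $L_T(\hat\psi_T,\hat\omega_T)\ge L_T(\hat\psi_T,\omega_0)$ we obtain
\begin{equation}\label{low}
\Psi_T(\hat\omega_T)\ge-CH_T|\hat\psi_T-\psi_0|=-O_p(T^{0.1}).
\end{equation}
At $\psi=\psi_0$ the filter is comparable to $\lambda_t$, so $|\partial_\omega^i\hat l_t(\psi_0,\omega)|\le Cw_t^i$ for $i=1,2,3$.

Fix $\omega\ne\omega_0$, and put $u_t=\hat l_t(\psi_0,\omega)-\log p(y_t|\lambda_t,\xi_0)$. Then $\Psi_T(\omega)=\sum_{t\le T}u_t+O(1)$ and $|u_t|\le Cw_t$. By Lemma~\ref{lcrit}(i), the martingale part of this sum is $O_p(T^{1/4})$. The conditional mean of $-u_t$ is the Kullback--Leibler divergence between two BNB laws. Their means differ by a deterministic amount that tends to $(\omega-\omega_0)/(1-\phi_0)\ne0$.

Take $\pi$ and $\Lambda_T$ from Lemmas~\ref{lcrit} and \ref{lratio}, and fix a continuous, compactly supported $f\ge0$ with $\pi(f)>0$. By compactness, the divergence is at least $c(\omega)f(\lambda_t)$ for large $t$, where $c(\omega)>0$. Since $\Lambda_T/\sqrt T$ has an a.s.\ positive limit in law,
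\[
\Psi_T(\omega)/\Lambda_T\le-c(\omega)\pi(f)+o_p(1).
\]
The function $\Psi_T/\Lambda_T$ has Lipschitz constant at most $C\sum_{t\le T}w_t/\Lambda_T$, which converges a.s.\ to a constant. A finite covering shows that, for each $\eta>0$, we have $\sup_{|\omega-\omega_0|\ge\eta}\Psi_T\le-c_\eta\Lambda_T$ with probability tending to one. Together with \eqref{low}, this gives $\hat\omega_T\to\omega_0$ in probability.

\emph{Step 5: the limit of the score for $\omega$.}
Put
\[
m_t=\frac{\partial_x\ell(y_t,\log\lambda_t,\xi_0)}{(1-\phi_0)\lambda_t},\qquad\iota(\lambda_t)=\E(m_t^2|\G_{t-1}),\qquad V_T=\sum_{t\le T}\iota(\lambda_t).
\]
The $m_t$ are martingale differences with $|m_t|\le Cw_t$. The function $\iota$ is continuous, positive and $O(\lambda^{-2})$. We have $\partial_\omega\hat l_t(\kappa_0)=m_t+O(\phi_0^t)$. Up to $O(\phi_0^t)$, the term $-\partial^2_\omega\hat l_t(\kappa_0)$ has conditional mean $\iota(\lambda_t)$ and is bounded by $Cw_t^2$. Therefore
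\begin{equation}\label{om}
\partial_\omega L_T(\kappa_0)=\sum_{t\le T}m_t+O(1),\qquad-\partial_\omega^2L_T(\kappa_0)=V_T+O_p(T^{1/4}).
\end{equation}

Let $\eta_t=(\log A_t,s_t^*)$, a stationary ergodic martingale difference in $L^4$. Define
\[
X_T(u)=T^{-1/2}\sum_{t\le uT}\eta_t,\qquad Y_T(u)=T^{-1/4}\sum_{t\ge1}m_t\,\mathbf 1\{V_t\le u\sqrt T\}.
\]
The sequence $V_t$ is predictable, has bounded increments and tends to infinity. By the martingale central limit theorem, $X_T$ converges weakly to a Brownian motion $X$, and $Y_T$ to a standard Brownian motion $Y$.

A linear combination of finitely many values of $X_T$ and $Y_T$ is again a martingale sum with predictable coefficients. The cross term in its conditional variance is at most $CT^{-3/4}\sum_{t\le CT}w_t\,\E(|\eta_t|\,|\,\G_{t-1})$. By H\"older's inequality and Lemma~\ref{lcrit}(i), this has expectation $O(T^{-3/4}T^{3/8}T^{1/4})=o(1)$. By the Cram\'er--Wold device, the convergence is therefore joint, and $X$ and $Y$ are independent.

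Let $X^{(1)}$ be the first coordinate of $X$. By Lemmas~\ref{lcrit}(ii) and \ref{lratio}, jointly with the above,
\[
V_T/\sqrt T\xrightarrow{d}\mathcal V:=\pi(\iota)\max_{u\le1}\{-X^{(1)}(u)\}.
\]
By the reflection principle, $\mathcal V$ has the stated law with $c_0=\pi(\iota)\{\operatorname{Var}(\log A_t)\}^{1/2}$. Also,
\[
T^{-1/4}\sum_{t\le T}m_t=Y_T(V_T/\sqrt T)\xrightarrow{d}Y(\mathcal V)=\sqrt{\mathcal V}\,\zeta,
\]
where $\zeta$ is standard normal and independent of $X$.

\emph{Step 6: conclusion in the critical case.}
With probability tending to one, $\partial_\omega L_T(\hat\kappa_T)=0$. Replacing $\hat\psi_T$ by $\psi_0$ changes the left-hand side by $O_p(T^{0.1})$. Moreover, $\sup_\omega|\partial_\omega^3L_T(\psi_0,\omega)|=O_p(\sqrt T)$. By \eqref{om} and Step 4,
\[
0=\sum_{t\le T}m_t-(\hat\omega_T-\omega_0)\{V_T+o_p(\sqrt T)\}+O_p(T^{0.1}).
\]
So $T^{1/4}(\hat\omega_T-\omega_0)\xrightarrow{d}\zeta/\sqrt{\mathcal V}$. The last term in \eqref{psi} is now $O_p(T^{-0.2})$, and the joint limit follows from Step 5. The $(\psi,\omega)$ entries of $J_T$ are $O(H_T)=o_p(T^{3/4})$. Its $(\omega,\omega)$ entry is $V_T+O_p(T^{1/4})+O(H_T|\hat\kappa_T-\kappa_0|)=V_T+o_p(\sqrt T)$. This gives the limit of $D_T^{-1}J_TD_T^{-1}$.

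Finally, $\partial_x\ell$ has conditional mean zero and $\partial_x^2\ell$ is bounded. So the Kullback--Leibler divergence between the laws of $(y_1,\dots,y_T)$ at $\omega_0$ and at $\omega_0+T^{-1/4}$ is at most $CT^{-1/2}\sum_{t\le T}\E w_t^2\le C$. No test separates two such sequences of laws with vanishing errors, whereas an estimator with error $o_p(T^{-1/4})$ would.
\end{proof}

\subsection{Lemmas}

The lemmas of this subsection concern the linear recursion \eqref{lin} on $\X=[\min(\omega,\lambda_1),\infty)$. In the first three we omit the subscript $0$ from the parameters.

\begin{lemma}\label{lstep}
Put $a(\lambda)=\phi+(\omega+\tau N(\lambda))/\lambda$, $z(\lambda)=(1+N(\lambda))/\lambda$ and $A=\phi+\tau Z$.
\begin{enumerate}
\item[(i)] For each $k\ge1$ there is a $\delta>0$ such that $\|\log a(\lambda)-\log A\|_k+\|\log z(\lambda)-\log Z\|_k=O(\lambda^{-\delta})$ on $\X$.
\item[(ii)] For each $m\in(-r,\alpha)$ there is a $\delta>0$ such that $\E a(\lambda)^m=\E A^m+O(\lambda^{-\delta})$ on $\X$.
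\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{levy}, $\E|N(\lambda)/\lambda-Z|\le\lambda^{-1/2}\E\{Z(1+Z/\gamma)\}^{1/2}\le C\lambda^{-1/2}$. Since $cz\le a\le C(1+z)$, Lemma~\ref{lpmf}(i) shows that $\E z(\lambda)^m$ and $\E a(\lambda)^m$ are bounded for $m\in(-r,\alpha)$. For $0<\eps\le1$,
\[
|\log x-\log x'|\le\eps^{-1}|x-x'|^\eps(x^{-\eps}+x'^{-\eps}).
\]
Taking $2k\eps<\min(1,r)$ and applying the Cauchy--Schwarz inequality proves (i). Part (ii) follows from (i), H\"older's inequality and $|a^m-A^m|\le|m|\,|\log a-\log A|\,(a^m+A^m)$.
\end{proof}

\begin{lemma}\label{lcrit}
\begin{enumerate}
\item[(i)] If $\chi\ge0$, then for each $\eps>0$ there is a $C$ such that $\sum_{t\le T}\E\lambda_t^{-\eps}\le C\sqrt T$.
\item[(ii)] If $\chi=0$, then $\liminf_t\lambda_t<\infty$ a.s. There is also a continuous function $d(\lambda)\asymp\lambda^{-\eps}$ on $\X$, for some $\eps>0$, such that
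\[
\Lambda_T:=\sum_{t\le T}d(\lambda_t)=\max_{0\le t\le T}(-S_t)+o_p(\sqrt T),\qquad S_t=\sum_{k=1}^t\log A_k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $\phi$ and $\tau$ by $e^{-\chi}$ cannot increase any $\lambda_t$, so we may assume that $\chi=0$. It suffices to prove (i) for small $\eps$. Take $\delta$ from Lemma~\ref{lstep}(i) with $k=2$, and let $0<\eps<\min(\delta,r)$. Jensen's inequality gives $\E A^{-\eps}>1$. For $h_\pm(\lambda)=\log\lambda\pm\lambda^{-\eps}$, Lemma~\ref{lstep} gives
\[
Ph_\pm-h_\pm=\pm\big(\E A^{-\eps}-1+o(1)\big)\lambda^{-\eps}.
\]
So there is an $R$ beyond which $Ph_+-h_+\ge c\lambda^{-\eps}$ and $Ph_-\le h_-$. Stopped on entering $[0,R]$, the sequence $h_-(\lambda_t)$ is a supermartingale that is bounded below. Hence $\lambda_t$ is a.s.\ bounded on the event that it eventually stays above $R$. This proves $\liminf_t\lambda_t<\infty$.

Let $h=\max(h_+,M)$, where $M>0$ exceeds $h_+$ on $\X\cap[0,R]$, and put $d=Ph-h$. Where $h_+\ge M$ we have $d\ge c\lambda^{-\eps}$. On the remaining bounded set $d=Ph-M>0$, because the BNB has unbounded support. The function $d$ is continuous, and $h-\log\lambda=O(\lambda^{-\eps})$ gives $d=O(\lambda^{-\eps})$. Thus $d\asymp\lambda^{-\eps}$. We have
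\begin{equation}\label{tanaka}
h(\lambda_{t+1})=h(\lambda_1)+M_t+\Lambda_t,
\end{equation}
where $M_t$ is a martingale with $M_0=0$. The increments of $h(\lambda_t)$ have bounded conditional second moments, and $hd$ is bounded. Therefore $Ph^2-h^2\le C$, and $\E\Lambda_T\le\E h(\lambda_{T+1})\le C\sqrt T$. This proves (i).

Put $\underline M_T=\max_{0\le t\le T}(-M_t)$. Since $h>0$, \eqref{tanaka} gives $\Lambda_T\ge\underline M_T-h(\lambda_1)$. For large $T$, let $u$ be the last index in $\{0,\dots,T\}$ with $\lambda_{u+1}\le T^{1/\eps}$. Then $\Lambda_u\le\underline M_T+C\log T$ by \eqref{tanaka}, and $\Lambda_T-\Lambda_u\le C$. So $\Lambda_T=\underline M_T+O(\log T)$. Finally, $M_t-S_t$ is a $\G_t$-martingale. By Lemma~\ref{lstep}(i), its $t$th increment has second moment at most $C\,\E(\lambda_t^{-2\eps}+\lambda_{t+1}^{-2\eps})$. Part (i) and Doob's inequality give $\max_{t\le T}|M_t-S_t|=O_p(T^{1/4})$.
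\end{proof}

\begin{lemma}\label{lratio}
Let $\chi=0$, and let $\mathcal C$ be the class of continuous functions on $\X$ that are $O(\lambda^{-\eps})$ for some $\eps>0$. There is a measure $\pi$ on $\X$ with $\pi(d)=1$ such that every $f\in\mathcal C$ is integrable and
\[
\Lambda_T^{-1}\sum_{t\le T}f(\lambda_t)\to\pi(f)\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lcrit}(ii) and Donsker's theorem, $\E\Lambda_T\ge c\sqrt T$. Put $\pi_T(f)=\sum_{t\le T}\E f(\lambda_t)/\E\Lambda_T$. By Lemma~\ref{lcrit}(i), $\pi_T(\lambda^{-\eps})$ is bounded for every $\eps>0$. Hence there is a measure $\pi$ such that, along a subsequence, $\pi_T(f)\to\pi(f)<\infty$ for all $f\in\mathcal C$. In particular $\pi(d)=1$. The operator $P$ maps $\mathcal C$ into itself, and $\pi_T(Pf)-\pi_T(f)\to0$. So $\pi$ is invariant.

Next we prove a zero--one law. Let $\PP_\lambda$ be the law of $(y_1,y_2,\dots)$ when $\lambda_1=\lambda$. Note that $\chi=0$ implies $\phi<1$. Two recursions fed with the same observations, from $\lambda$ and $\lambda'$, differ by $\phi^{t-1}|\lambda-\lambda'|$ at time $t$. Since $\partial_x\ell$ is bounded,
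\begin{equation}\label{harnack}
\PP_\lambda\ge e^{-C|\lambda-\lambda'|}\,\PP_{\lambda'}\qquad\text{for all }\lambda,\lambda'\in\X.
\end{equation}
Let $E$ be a shift-invariant set of sequences with $\PP_{\lambda_1}(E)>0$. By L\'evy's theorem, $\PP_{\lambda_t}(E)\to\mathbf 1_E$ a.s. By \eqref{harnack} and $\liminf_t\lambda_t<\infty$, this limit cannot be zero. So every invariant set has probability $0$ under all $\PP_\lambda$ or probability $1$ under all of them.

Given $f\in\mathcal C$, choose $f_0=\lambda^{-\eps}$ such that $f/f_0$ and $d/f_0$ vanish at infinity. The set of sequences with $\sum_tf_0(\lambda_t)=\infty$ has probability one, and it does not depend on the starting value. Changing the starting value changes $f(\lambda_t)$ and $f_0(\lambda_t)$ by $o(f_0(\lambda_t))$, since $f/f_0$ is bounded and uniformly continuous. So on this set the upper and lower limits of $\sum_{t\le T}f(\lambda_t)/\sum_{t\le T}f_0(\lambda_t)$ do not depend on the starting value. They are therefore shift-invariant functions of the observations. By the zero--one law they are constants, the same under all $\PP_\lambda$.

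Now apply Hopf's theorem to the measure $\pi(d\lambda)\PP_\lambda(dy)$ and the map $(\lambda,y_1,y_2,\dots)\mapsto(\omega+\phi\lambda+\tau y_1,y_2,\dots)$. It shows that both constants equal $\pi(f)/\pi(f_0)$. The same holds with $d$ in place of $f$, and we take the quotient.
\end{proof}

\begin{lemma}\label{lapprox}
Put $\Delta_t=|w_t-w_t^*|+|\log z_t-\log z_t^*|+|\log a_t-\log a_t^*|$.
\begin{enumerate}
\item[(i)] $T^{-1}\sum_{t\le T}\Delta_t\to0$ a.s. In particular, $t^{-1}\log\lambda_t\to\chi_+$ a.s.
\item[(ii)] On $\{\phi<e^{\chi_+}\}$, the function $v_t^*$ is finite and smooth. At each such $\theta$, the difference $v_t-v_t^*$ and its first two derivatives tend to zero in density.
\item[(iii)] $v_t^*(\theta)\uparrow\infty$ a.s.\ as $\phi\uparrow e^{\chi_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\chi_0<0$, then $\Delta_t\to0$ a.s.\ by \eqref{couple} and the Borel--Cantelli lemma. If $\chi_0\ge0$, Lemmas~\ref{lstep}(i) and \ref{lcrit}(i) give $\sum_{t\le T}\E\Delta_t\le C\sqrt T$. Apply Markov's inequality and the Borel--Cantelli lemma along $T=2^n$.

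(ii) Choose $\bar\phi>\phi$ and $\eta>0$ with $\bar\phi e^\eta<e^{\chi_+}$. Call $t$ exceptional if $\sum_{k=t-j}^{t-1}\Delta_k>\eta j$ for some $j<t$. Going backwards from $T$, cover the exceptional times by disjoint intervals $(t-j,t]$ of this kind. This shows that at most $\eta^{-1}\sum_{k\le T}\Delta_k=o(T)$ times up to $T$ are exceptional.

The $j$th numerator in \eqref{v} is at most $Ca_{t-j}$. For nonexceptional $t>J$, the terms with $j>J$ and the initial term, together with their first two derivatives, are thus bounded by
\[
C\sum_{j\ge J}\frac{(\bar\phi e^\eta)^j}{a^*_{t-1}\cdots a^*_{t-j}}.
\]
The same bound holds for the starred series. It is stationary and ergodic in $t$, and by the ergodic theorem it is finite and tends to zero a.s.\ as $J\to\infty$. The first $J$ terms are continuous functions of finitely many lags of $(w_t,z_t,a_t)$. By (i), they approach their starred versions in density.

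(iii) If $\chi_0<0$, then $v_t^*(\theta)\ge\omega w_t^*/(1-\phi)$. If $\chi_0\ge0$, then at $\phi=e^{\chi_0}$ the $j$th term of \eqref{vstar} is
\[
\tau\,\frac{Z_{t-j}}{A_{t-j}}\,\exp\sum_{k=1}^{j-1}(\chi_0-\log A_{t-k}).
\]
The centered random walk in the exponent is nonnegative infinitely often, and $Z_{t-j}$ is independent of its first $j-1$ steps. By the conditional Borel--Cantelli lemma the terms do not tend to zero. Monotone convergence completes the proof.
\end{proof}

\begin{lemma}\label{lmom}
For every $k\ge1$, the norm $\|\log v_t(\theta_0)\|_k$ decays geometrically in $t$. If $\phi_0>0$, there is also a neighborhood $B$ of $\psi_0$ such that $\sup_t\E W_t^k<\infty$, where
\[
W_t=\sup_{B\times[\underline\omega,\overline\omega]}\Big(v_t^{-1}+\sum_{i=0}^3|\nabla^iv_t|\Big).
\]
\end{lemma}

\begin{proof}
We have $a_t\ge\phi_0+cz_t$. By Lemma~\ref{lpmf}(i), $z_t$ exceeds a positive constant with conditional probability at least $1/2$. Hence $\E(\phi_0/a_t|\G_{t-1})\le\rho<1$. Define the weights
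\[
\mu_j=\phi_0^{j-1}(\omega_0+\tau_0y_{t-j})/\lambda_t\quad(1\le j<t),\qquad\mu_t=\phi_0^{t-1}\lambda_1/\lambda_t.
\]
They sum to one, and $\sum_{i>j}\mu_i=\prod_{i=1}^j(\phi_0/a_{t-i})$ for $j<t$. Thus $\E\mu_j\le\rho^{j-1}$. The first claim follows from $|\log v_t(\theta_0)|\le C\mu_t$.

Let $|\log(\phi/\phi_0)|\le\eta$ on $B$. Comparing \eqref{v} with the weights term by term gives
\[
v_t\ge c\sum_j\mu_je^{-\eta j},\qquad|\nabla^iv_t|\le C\sum_j\mu_jj^3e^{\eta j}.
\]
By Jensen's inequality, $W_t\le C\sum_j\mu_je^{2\eta j}$, and then $\E W_t^k\le C\sum_j\rho^{j-1}e^{2k\eta j}$. This is bounded when $\eta$ is small.
\end{proof}

\subsection{A lemma on the BNB pmf}

\begin{lemma}\label{lpmf}
Let $\Xi\subset(0,\infty)\times(1,\infty)$ be compact and let $\bar c>0$. Statements (i) and (ii) hold uniformly in $\xi\in\Xi$, $\lambda=e^x\ge\bar c$ and real $y\ge0$, with $z=(1+y)/\lambda$.
\begin{enumerate}
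\item[(i)] $(1+y)\,p(y|\lambda,\xi)\asymp z^r(1+z)^{-\alpha-r}$. In particular, for fixed $\xi$ and $-r<m<\alpha$, the moment $\E z^m$ under $\mathcal{BNB}(\lambda,\xi)$ is bounded in $\lambda$.
\item[(ii)] The partial derivatives of $\ell$ in $(x,\xi)$ of orders one to three are bounded, except $\partial_r\ell$ and $\partial_\alpha\ell$, which are $O(1+|\log z|)$.
\item[(iii)] For $0<w\le z$ and $v>0$, put $Q(w,z,v,\xi)=\log\{(z/w)\,p(z/w-1\,|\,v/w,\xi)\}$. Then $Q$ and its derivatives in $(v,\xi)$ extend continuously to $w=0$, $z>0$, with $Q(0,z,v,\xi)=\log\{(z/v)f_\xi(z/v)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal R(u,c)=\log\Gamma(u+c)-\log\Gamma(u)-c\log u$. Stirling's expansion may be differentiated term by term. It gives $(u\partial_u)^i\partial_c^j\mathcal R(u,c)=O(1/u)$ for all $i,j\ge0$, uniformly for bounded $c$ and for $u$ and $u+c$ bounded away from zero. With $b=\gamma\lambda$,
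\begin{align*}
\log\{(1+y)p(y|\lambda,\xi)\}={}&r\log\frac{1+y}{b}-(\alpha+r)\log\Big(1+\frac yb\Big)-\log B(r,\alpha)\\
&+\mathcal R(1+y,r-1)-\mathcal R(b+y,\alpha+r)+\mathcal R(b,\alpha).
\end{align*}
The three remainders and their derivatives in $(\log b,\xi)$ are bounded, and they vanish as $y,b\to\infty$. This gives the estimate in (i), and also (iii). The moment bound follows by summing over dyadic blocks of $1+y$. For (ii), note that the derivatives of $\log(1+y/b)$ in $\log b$ are bounded and that $\log b=x+\log\gamma$.
\end{proof}

These bounds also justify differentiating the identity $\sum_yp(y|\lambda,\xi)=1$ twice. This gives the zero mean of the score and the information identity used above. The same argument applies to $f_\xi$.

\end{document}
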